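\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\textbf{\LARGE Classification of four-dimensional\\[2mm] quasihomogeneous Painlev\'e equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

Four-dimensional semi-quasihomogeneous Hamiltonian systems with the Painlev\'e property are classified
under the assumption that the leading part of the Hamiltonian has an isolated singularity.
No Lax pair, symmetry or first integral is assumed.
Apart from direct products, there are exactly thirteen leading parts, and all of them are Liouville integrable.
Each of them carries one family of non-autonomous equations of the form considered by Chiba,
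and every solution of these equations is proved to be meromorphic.
Chiba's conjecture that the weight and the Kovalevskaya exponents determine the system
is shown to hold in this class with exactly one exception, where three systems share these data.
In any dimension, the systems with the weight $(1,\cdots,1;3)$ are shown to be products of Noumi-Yamada systems.

\medskip\noindent\textbf{Keywords}: Painlev\'e property; classification; Kovalevskaya exponent; Hamiltonian system

\section{Introduction}

The Painlev\'e property requires that the solutions of a complex differential equation have no movable singularities except poles.
For second order equations it leads to the six Painlev\'e equations.
Three of them have polynomial Hamiltonians, with the leading parts
\[
H^0_{\rm I}=\tfrac12p^2-2q^3,\qquad H^0_{\rm II}=\tfrac12p^2-\tfrac12q^4,\qquad H^0_{\rm IV}=p^2q-pq^2 .
\]
Many four-dimensional analogues have been derived from isomonodromic deformations \cite{KNS},
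affine Weyl groups \cite{NY,Sas} and soliton equations \cite{Hon}.
These constructions start from an additional structure, so they do not tell whether the Painlev\'e property allows other equations.
Classifications based on the property itself concern special shapes, such as scalar polynomial equations \cite{Cos},
H\'enon-Heiles potentials \cite{CMV} and certain quadratic systems in three variables \cite{Gui}.

Chiba \cite{Chi} organized the polynomial Hamiltonians by their weights.
He listed nine four-dimensional equations with positive weights,
and conjectured that the weight and the Kovalevskaya exponents classify polynomial systems with the Painlev\'e property.
In this paper, the classification problem in his setting is solved in dimension four.

Let $\x=(x_1,\cdots,x_{2n})=(q_1,\cdots,q_n,p_1,\cdots,p_n)$ and $\omega=\sum dq_i\wedge dp_i$.
We give positive integer weights $\deg(x_i)=a_i$ and put $A=\mathrm{diag}(a_1,\cdots,a_{2n})$.
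For the system
\begin{equation}\label{ham}
\frac{dq_i}{dz}=\frac{\partial H}{\partial p_i},\qquad \frac{dp_i}{dz}=-\frac{\partial H}{\partial q_i},\qquad i=1,\cdots,n,
\end{equation}
we assume the following throughout.

\head{(H)} $\deg(q_i)+\deg(p_i)=h-1=:s$ for all $i$.
The Hamiltonian is the sum of a quasihomogeneous polynomial $H_0(\x)$ of degree $h$, called the leading part,
and a polynomial in $\x$ of lower weighted degree whose coefficients are holomorphic in $z$.

\head{(S)} $dH_0(\x)=0$ only for $\x=0$.

\medskip
We say that $H$ has the Painlev\'e property if every local solution continues meromorphically along every path in the domain of the coefficients.
Two Hamiltonians are \textit{equivalent} if a weight preserving polynomial automorphism carries one pair $(\omega,H)$ to a constant multiple of the other.
For $n=2$, we call $H_0$ \textit{decomposable} if it is equivalent to
$\lambda_1H^0_J(q_1,p_1)+\lambda_2H^0_J(q_2,p_2)$ with $J={\rm I,II,IV}$ and $\lambda_1\lambda_2\ne0$.

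Two families are needed to state the result. The first is
\begin{equation}\label{Qham}
Q_{\alpha,\beta}=-p_1q_1^2-p_2q_2^2-\frac{p_1^2}{2\beta}-p_1p_2-\frac{p_2^2}{2\alpha}.
\end{equation}
The second is the dressing chain of odd period \cite{VS},
\begin{equation}\label{chain}
D_k=\frac13\sum_{i\in\Z/(2k+1)}v_i^3,\qquad (v_i+v_{i+1})'=v_i^2-v_{i+1}^2 .
\end{equation}
Its phase space is $\{\sum v_i=0\}\simeq\C^{2k}$, with $\deg(v_i)=1$ and $\omega(\,\cdot\,,e_i-e_{i+1})=v_i+v_{i+1}$.
Note that $D_1$ is equivalent to $H^0_{\rm IV}$.

\head{Theorem 1.1.}
Let $n=2$. If $H$ has the Painlev\'e property, then $H_0$ is decomposable or equivalent to exactly one of the thirteen Hamiltonians in Table 1.
Conversely, all of these $H_0$ have the Painlev\'e property.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|l|c|}\hline
No. & $\deg(q_1,q_2,p_1,p_2;H)$ & \multicolumn{1}{c|}{$H_0$} & $u_0$\\ \hline\hline
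1 & $(2,3,5,4;8)$ & $p_1q_2+\frac12p_2^2-10q_1q_2^2-10q_1^4$ & $q_1$\\
2 & & $p_1q_2+\frac12p_2^2-9q_1q_2^2-6q_1^4$ & $q_1$\\ \hline
3 & $(1,2,4,3;6)$ & $p_1q_2+\frac12p_2^2-5q_1^2q_2^2-q_1^6$ & $q_1^2$\\
4 & & $p_1q_2+\frac12p_2^2+\frac56q_2^3-\frac52q_1^2q_2^2-\frac16q_1^6$ & $q_1^2$\\ \hline
5 & $(2,2,3,3;6)$ & $\frac12p_1^2-\frac16p_2^2-2q_1^3+3q_1q_2^2$ & $q_1$\\
6 & & $\frac12p_1^2-\frac16p_2^2-2q_1^3+3q_1q_2^2+q_2^3$ & $q_1$\\ \hline
7 & $(1,2,3,2;5)$ & $p_1q_2+\frac12q_1(p_2^2-5q_2^2-q_1^4)$ & $p_2+q_1^2$\\ \hline
8 & $(1,1,2,2;4)$ & $\frac12p_1^2-p_1(q_1^2-\frac34q_2^2)-2p_2^2+\frac18q_2^4$ & $4q_1^2-q_2^2$\\
9 & & $\frac12p_1^2-p_1(q_1^2-6q_2^2)-\frac18p_2^2+2q_2^4$ & $q_1^2-4q_2^2$\\
10 & & $Q_{3,\,3}$ & $p_1+p_2$\\
11 & & $Q_{3,\,3/8}$ & $4p_1+p_2$\\
12 & & $Q_{6,\,3/8}$ & $4p_1+p_2$\\ \hline
13 & $(1,1,1,1;3)$ & $D_2$ & $\sum v_i^2$\\ \hline
\end{tabular}
\caption{The indecomposable leading parts $H_0$ and the coefficients $u_0$ of $z$.}
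\end{table}

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|l|c|}\hline
No. & principal & \multicolumn{1}{c|}{lower} & name in \cite{Chi}\\ \hline\hline
1 & $(2,5)$ & $(-3,10)$ & $H_1^{9/2}$\\
2 & $(3,4)$ & $(-5,12)$ & $H_{\rm Cosgrove}$\\
3 & $(2,3)^2$ & $(-3,8)^2$ & $H_1^{7/2+1}$\\
4 & $(2,3)^2$ & $(-2,7),\ (-7,12)$ & $H_{\rm I}^{\rm Mat}$\\
5 & $(1,4)$ & $(-3,8)^2$ & $H_1^{(2,3,2,3)}$\\
6 & $(1,4)$ & $(-2,7),\ (-7,12)$ & \\
7 & $(1,3)^2$ & $(-2,6)^3$ & $H_1^5$\\
8 & $(1,2)^3$ & $(-2,5)^5$ & $H_1^{4+1}$\\
9, 10, 11 & $(1,2)^3$ & $(-1,4),\ (-2,5)^2,\ (-5,8)^2$ & $H_{\rm II}^{\rm Mat}$ (No.\,9)\\
12 & $(1,2)^3$ & $(-1,4),\ (-2,5)^2,\ (-4,7),\ (-7,10)$ & \\
13 & $(1,1)^5$ & $(-1,3)^5,\ (-3,5)^5$ & $H_{\rm NY}^{A_4}$\\ \hline
\end{tabular}
\caption{The Kovalevskaya exponents, with the pair $(-1,h)$ common to all balances omitted. A superscript counts balances.}
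\end{table}

\medskip
The Painlev\'e equations in \cite{Chi} are subject to conditions (A1) to (A5) on the dependence on $z$.
By \cite[Prop.\,2.5]{Chi}, such a Hamiltonian has, up to a function of $z$, the form
\begin{equation}\label{class}
H=H_0+zu+z^2\ell_1+\ell ,
\end{equation}
where $u,\ell_1,\ell$ are quasihomogeneous in $\x$ of degrees $2,1,1$, and $\ell_1=0$ unless $h=3$.
A \textit{shift} is a change of variables $\x\mapsto\x+ze$, where $e$ is the constant Hamiltonian vector field of a function of degree one.
Shifts preserve the form (\ref{class}).

\head{Theorem 1.2.}
Let $n=2$. A Hamiltonian (\ref{class}) has the Painlev\'e property if and only if, after an equivalence and a shift, one of the following holds.
\\ (i) $H=H_0+\mu zu_0+\ell$, with $(H_0,u_0)$ from Table 1, any $\mu\in\C$ and any $\ell$ of degree one.
\\ (ii) $H_0$ is decomposable, and the system is the product of two equations, each of which is $\mathrm{P}_J$ (up to scaling) or its autonomous version.

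\head{Corollary 1.3.} Let $n=2$ and let $H$ have the Painlev\'e property.
\\ (i) $H_0$ is Liouville integrable, with a polynomial second integral.
\\ (ii) The weight and the Kovalevskaya exponents determine the vector field of $H_0$ up to weight preserving automorphisms, with a single exception:
Nos.\,9, 10 and 11 share these data and are mutually non-isomorphic.

\medskip
For the smallest weight, the method works in every dimension.

\head{Theorem 1.4.}
Let $n$ be arbitrary and $h=3$. If $H$ has the Painlev\'e property, then $H_0$ is equivalent to a direct sum of nonzero multiples of
$D_{k_1},\cdots,D_{k_r}$, where $\sum k_j=n$.
If $H$ also has the form (\ref{class}), a shift turns the system into a product of Noumi-Yamada systems of types $A^{(1)}_{2k_j}$ or their autonomous versions.

\medskip
The main content of these theorems is that the lists are complete. Most of the individual entries are known.
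Nos.\,1 to 4 can be written as scalar equations, and these belong to Cosgrove's lists \cite{Cos}.
Nos.\,6, 10, 11 and 12 are absent from \cite{Chi}.
The last three come from the quartic potentials $1{:}6{:}1$, $1{:}6{:}8$ and $1{:}12{:}16$ of \cite{CMV}
when the squares of the positions are taken as momenta; see \cite{Hon,Sas} for related coupled Painlev\'e systems.
No.\,6 is a known integrable complex potential \cite{Hie,MP}. Its non-autonomous version
\begin{equation}\label{new}
x''=6x^2-3y^2+z,\qquad y''=2xy+y^2
\end{equation}
seems to be new. We do not know a Lax pair for it, but all its solutions are meromorphic by Theorem 1.2.
Birational equivalence among the entries, and irreducibility of their solutions, are not discussed here.

Section 2 derives integrality conditions and an index formula for the Kovalevskaya exponents.
This strategy goes back to Guillot \cite{Gui} for quadratic systems and to Maciejewski and Przybylska \cite{MP} for homogeneous potentials.
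In Section 3, these conditions are solved for each weight with the aid of normal forms at a principal balance.
Section 4 determines the non-autonomous terms.
In Section 5, the Painlev\'e property is proved for all entries at once, from the geometry of the zero level surface of the first integrals.

\section{Kovalevskaya exponents}

Let $f$ be the Hamiltonian vector field of $H_0$, so that $\omega(f,\cdot)=dH_0$. The truncated system is
\begin{equation}\label{trunc}
\x'=f(\x),
\end{equation}
and $\dot g$ denotes the derivative of a function $g$ along $f$.
If $\x(z)$ solves (\ref{ham}), the rescaled function
\begin{equation}\label{resc}
\zeta\longmapsto\varepsilon^A\x(z_0+\varepsilon\zeta)
\end{equation}
solves a system which tends to (\ref{trunc}) as $\varepsilon\to0$.

We recall the terminology of \cite{Chi}.
A \textit{balance} is a zero $c\ne0$ of the vector field $\mathcal X=A\x+f(\x)$, and it gives the solution $z^{-A}c$ of (\ref{trunc}).
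Its \textit{Kovalevskaya exponents} are the eigenvalues of $K(c)=D\mathcal X(c)$.
They come in pairs $(\kappa,s-\kappa)$, one of which is $(-1,h)$.
The vector $Ac$ is an eigenvector for $-1$, and $dH_0(c)$ is a left eigenvector for $h$.
A balance is \textit{principal} if $2n-1$ of its exponents are positive integers, and \textit{lower} otherwise.
A principal balance is \textit{log-free} if $\mathcal X$ is holomorphically conjugate to a diagonal linear field on its unstable manifold at $c$.
This means that the Laurent series solutions starting with $z^{-A}c$ contain $2n-1$ free coefficients.

Put $\rho(\x)=\max|x_i|^{1/a_i}$. The first lemma uses the rescaling argument of Zalcman \cite{Zal}.

\head{Lemma 2.1.}
For each compact set of values of $z$ there is a constant $C$ with the following property.
If a solution of (\ref{ham}) is holomorphic on a disc $|z-z_0|\le R\le1$ in that set, then $\rho(\x(z_0))\le C/R$.
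Further, at any pole $z_0$ of a solution, $(z-z_0)^A\x(z)$ tends to a balance.

\head{Proof.}
Suppose that $R_j\rho(\x_j(z_j))\to\infty$ for a sequence of solutions and discs.
Let $(R_j-|z-z_j|)\rho(\x_j(z))$ take its maximum $M_j$ at $z_j^*$, and rescale at $z_j^*$ with $\varepsilon=1/\rho(\x_j(z_j^*))$.
The new solutions satisfy $\rho=1$ at $\zeta=0$ and $\rho\le2$ on $|\zeta|\le M_j/2$.
A subsequence converges to a bounded entire solution of (\ref{trunc}). It is a nonzero constant, which contradicts (S).

Hence $(z-z_0)^A\x(z)$ is bounded near a pole, and its limit is a zero of $\mathcal X$.
By (\ref{resc}) and Cauchy's theorem, a solution is holomorphic within a distance $\delta/\rho(\x(z))$ of $z$ when $\rho(\x(z))\ge1$,
for a fixed $\delta>0$. Thus the limit is not $0$. $\Box$

\head{Proposition 2.2.}
If $H$ has the Painlev\'e property, then $K(c)$ is semisimple with nonzero integer eigenvalues for every balance $c$,
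and every principal balance is log-free.
The number of balances is $\prod(1+1/a_i)-1$.

\head{Proof.}
We use Painlev\'e's $\alpha$-method.
For small $\varepsilon$, a solution of the rescaled system whose value at $\zeta=1$ is near $c$ can be continued along $|\zeta|=1$, and it returns to that value.
Letting $\varepsilon\to0$ gives the same property for (\ref{trunc}).
The substitution $\x=\zeta^{-A}\xi(\log\zeta)$ turns (\ref{trunc}) into $\xi'=\mathcal X(\xi)$.
Thus the flow of $i\mathcal X$ is $2\pi$-periodic near $c$, and averaging over this circle action linearizes $\mathcal X$.
In particular $\exp(2\pi iK(c))=1$.
By (S), the zero set of $\mathcal X$ is bounded, hence finite, so no exponent vanishes.
All zeros are therefore simple, and the weighted B\'ezout theorem counts them, the origin included. $\Box$

\medskip
In the rest of this section $n=2$. For a balance with the exponents $(-1,h,\kappa,s-\kappa)$, put
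\[
m(c)=\kappa(s-\kappa).
\]
When the exponents are nonzero integers, $m(c)>0$ for a principal balance, and $m(c)=-w(s+w)$ with an integer $w\ge1$ for a lower one.

\head{Lemma 2.3.}
Suppose that no exponent vanishes. Then
\begin{equation}\label{index}
\sum_c\frac1{m(c)}=\frac{h}{a_1a_2a_3a_4},\qquad \sum_c\frac{g(c)}{m(c)}=0
\end{equation}
for every quasihomogeneous polynomial $g$ of degree $1$, $2$ or $3$. The sums run over all balances.

\head{Proof.}
This is the weighted Euler-Jacobi formula. Let $0\le\deg(g)\le3$, and let $S(\lambda)$ be the sum of
$g/\det(Df+\lambda A)$ over the zeros of $f+\lambda A\x$.
Quasihomogeneity gives $S(\lambda)=\lambda^{\deg(g)-4}S(1)$.
For small $\lambda$, $S(\lambda)$ is a residue integral over the fixed cycle $\{|f_i|=1\}$, so it is bounded. Hence $S(1)=0$.
The determinant equals $a_1a_2a_3a_4$ at the origin and $-hm(c)$ at $c$. $\Box$

\head{Lemma 2.4.}
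Let $c$ be principal, with $K(c)$ semisimple and with coprime exponents $\kappa\le s-\kappa$.
Unless $\kappa=1<s-1$, it is log-free.
If $\kappa=1<s-1$, it is log-free if and only if the recursion for the Laurent coefficients is solvable at order $s-1$
when the free coefficient of order $1$ is nonzero.

\head{Proof.}
Apply the Poincar\'e-Dulac theorem on the unstable manifold.
Since $\mathcal XH_0=hH_0$, the function $H_0$ is a linearizing coordinate for the exponent $h$.
The only other possible resonant term is $y_1^{s-1}\partial/\partial y_2$, where $y_1,y_2$ have the exponents $1,s-1$.
Its coefficient is the stated obstruction. $\Box$

\medskip
The next lemma recovers the regular weights of \cite[Prop.\,2.2]{Chi} without assuming that the smallest weight is $1$ or $2$.

\head{Lemma 2.5.}
If $H$ has the Painlev\'e property, the weights in ascending order are one of
\[
(2,3,4,5),\quad(1,2,3,4),\quad(2,2,3,3),\quad(1,2,2,3),\quad(1,1,2,2),\quad(1,1,1,1).
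\]

\head{Proof.}
Let $d\ge2$. On the subspace spanned by the coordinates with $d\mid a_i$, the component $f_j$ vanishes unless $d\mid a_j+1$.
Thus (S) implies
\[
\#\{i\mid a_i\equiv0 \bmod d\}\le\#\{i\mid a_i\equiv-1\bmod d\}.
\]
Number the weights in ascending order, so that $a_1+a_4=a_2+a_3$, and suppose $a_4\ge2$. We first take $d=a_4$.
If $a_3=a_4$, we get $(a,a,a+1,a+1)$, and $d=a$ shows $a\le2$.
Otherwise $a_3=a_4-1$ and $a_2=a_1+1$. Then $d=a_3$ leaves $(1,2,2,3)$ and $(a,a+1,a+2,a+3)$.
In the latter case, $d=a$ shows $a=1,2,4$.
For $a=4$ there is one balance, and (\ref{index}) gives $m=70$. This is impossible because $m\le s^2/4=121/4$. $\Box$

\section{Classification of leading parts}

In this section we assume that $H$ has the Painlev\'e property, and we derive Table 1.
The same computations show that each entry satisfies (S), has the exponents in Table 2, and has log-free principal balances.
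The last fact needs an argument only in the second case of Lemma 2.4, and it is given where that case occurs.
A balance is often indicated by some of its components.

\subsection{The weights $(2,3,4,5;8)$ and $(1,2,3,4;6)$}

Let $q_1,q_2,p_2,p_1$ have the degrees $a,a+1,a+2,a+3$. Then
\[
H_0=p_1(c_1q_2+c_2q_1^2)+c_3p_2^2+p_2P(q)+R(q),
\]
where $c_2=0$ if $a=2$. Condition (S) on the $p_1$-axis and the $p_2$-axis gives $c_1c_3\neq0$.
By a point transformation and a scaling of $p$, we make $(c_1,c_2,c_3)=(1,0,\frac12)$.
A transformation $p\mapsto p+dS(q)$ with $\deg(S)=s$ removes $P$, and also the monomial $q_1^4q_2$ when $a=1$.
Write $q=q_1$.

\head{(2,3,4,5;8).}
Now $H_0=p_1q_2+\frac12p_2^2-\alpha q_1q_2^2+\frac14\beta q_1^4$, that is,
\[
q''''=\alpha(2qq''+q'^2)+\beta q^3 .
\]
The two balances $q=c/z^2$ satisfy $16\alpha c+\beta c^2=120$ and have $m=30-2\alpha c$.
By (\ref{index}), $1/m_1+1/m_2=1/15$.
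Thus one balance is principal, with $m_1=6,10,12$, and accordingly $m_2=-10,-30,-60$.
The number $10$ is not of the form $w(w+7)$.
We scale the principal balance to $c=1$ and obtain $(\alpha,\beta)=(10,-40)$ or $(9,-24)$. These are Nos.\,1 and 2.

\head{(1,2,3,4;6).}
Now $H_0=p_1q_2+\frac12p_2^2-\frac16\alpha q_2^3-\frac12\beta q_1^2q_2^2+\frac16\gamma q_1^6$, that is,
\[
q''''=\alpha q'q''+\beta(q^2q''+qq'^2)+\gamma q^5 .
\]
The four balances $q=c/z$ are the roots of $\gamma c^4+3\beta c^2-2\alpha c=24$, and $m=16+\alpha c-\beta c^2$.
We have $\sum1/m_i=1/4$, where $m_i\in\{4,6\}$ or $-m_i\in\{6,14,24,36,50,66,84,\cdots\}$.
With one principal balance the sum is too small, and with three or four it is too large.
So there are two lower balances, and they contribute $-\frac14$, $-\frac16$ or $-\frac1{12}$. Only the last value is attained, and
\[
(m_1,\cdots,m_4)=(6,6,-24,-24)\quad\text{or}\quad(6,6,-14,-84).
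\]
The relations $\sum c_i=\sum c_i/m_i=\sum c_i^2/m_i=0$ determine the roots up to a common factor.
They are $(1,-1,2,-2)$ and $(1,-2,-3,4)$, respectively.
Hence $(\alpha,\beta,\gamma)=(0,10,-6)$ or $(-5,5,-1)$. These are Nos.\,3 and 4.

\subsection{The weight $(2,2,3,3;6)$}

By (S), the quadratic form in $p$ is nondegenerate. The system is $q''=\nabla U(q)$ with a cubic form $U$.
By (\ref{index}), there is a principal balance $q=c/z^2$.
The Hessian of $U$ at $c$ has the eigenvalue $12$, with the eigenvector $c$, and the eigenvalue $6-m(c)\in\{0,2\}$.
Since they differ, the eigenvectors form an orthogonal basis.
If the second eigenvalue is $0$, then $H_0$ is decomposable. Otherwise we can scale the basis so that
\[
x''=6x^2-3y^2,\qquad y''=2xy+\gamma y^2,\qquad c=(1,0).
\]
Substitute $x=z^{-2}+\sum_{j\ge1}x_jz^{j-2}$ and $y=\sum_{j\ge1}y_jz^{j-2}$ with $y_1=1$. We find
\[
x_1=0,\quad x_2=\tfrac14,\quad y_2=-\tfrac12\gamma,\quad x_3=-\tfrac14\gamma,\quad y_3=\tfrac12\gamma^2-\tfrac14 .
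\]
The condition at order $4$ is
\[
2(x_3y_1+x_2y_2)+\gamma(2y_1y_3+y_2^2)=\tfrac54\gamma(\gamma^2-1)=0 .
\]
Up to the sign of $y$, we get $\gamma=0$ or $1$, which are Nos.\,5 and 6.
The other two balances have $m=6-10x$, with $x=3,3$ and $x=2,9$, respectively.

\subsection{The weight $(1,2,2,3;5)$}

Let $\deg(q_1,q_2,p_1,p_2)=(1,2,3,2)$. Then $H_0=p_1L+q_1R$, where $L$ is linear and $R$ is quadratic in $(q_2,p_2,q_1^2)$.
By (S), $L$ is not a multiple of $q_1^2$, so a canonical transformation makes $L=q_2$.
Again by (S), $R$ contains $p_2^2$. A transformation $p\mapsto p+dS(q)$ and a scaling give
\[
H_0=p_1q_2+\tfrac12q_1(p_2^2-\alpha q_2^2-\beta q_1^4).
\]
For $q=q_1$ and $v=p_2$, the system is
\[
q''=qv,\qquad 2v''=v^2+\alpha(2qq''+q'^2)-5\beta q^4 .
\]
The balance $(q,v)=(0,12)$ has $m=-12$.
The other four are $(c,2)$ with $\alpha c^2-\beta c^4=4$, and they have $m=8-\alpha c^2$.
They form two pairs $\pm c$, and (\ref{index}) becomes $1/m_1+1/m_2=1/4$.
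One pair is principal, with $m_1\in\{3,4\}$, and so $(m_1,m_2)=(3,-12)$.
Scaling this pair to $c=\pm1$ gives $(\alpha,\beta)=(5,1)$, which is No.\,7.
The exact solutions $q=\pm(z^{-1}+(z-1)^{-1})$, $v=q''/q$ show that both principal balances are log-free.

\subsection{The weight $(1,1,2,2;4)$}

The quadratic part of $H_0$ in $p$ is nondegenerate by (S), and it defines a metric on the $q$-plane. The system is
\begin{equation}\label{mag}
q''=\nabla U(q)+B(q)Jq',
\end{equation}
where $U$ is quartic, $B$ is linear, and $J$ is skew with $J^2=1$. The eigenlines of $J$ are the two isotropic lines.
There are eight balances $q=c/z$, and
\begin{equation}\label{eight}
\sum_c\frac1{m(c)}=1,\qquad m(c)\in\{2,-4,-10,-18,-28,-40,-54,-70,\cdots\}.
\end{equation}
Hence at least three of them are principal.

\head{Step 1.}
Let $c$ be an isotropic balance. In null coordinates with $c=(1,0)$, the system is
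$\xi''=U_\eta+B\xi'$, $\eta''=U_\xi-B\eta'$.
Put $b=B(c)$. The balance equation says that $U=(2+b)\xi^3\eta+O(\eta^2)$, and the linearized second equation has the exponents $4$ and $-1-b$.
So $c$ is principal only for $b=-2,-3$, and (S) excludes $b=-2$.
Therefore each isotropic line carries at most one principal balance.

For $b=-3$, the line $\eta=0$ is invariant, with the equation $\xi''+3\xi\xi'+\xi^3=0$. The solution
\begin{equation}\label{iso}
q=\bigl(z^{-1}+(z-1)^{-1}\bigr)c
\end{equation}
shows that an isotropic principal balance is always log-free.

\head{Step 2.}
By Step 1, some principal balance $c$ is not isotropic.
Choose coordinates in which the metric is a multiple of $x^2-y^2$ and $c=(1,0)$. Then
\[
x''=U_x+By',\qquad y''=-U_y+Bx',\qquad B=b_1x+b_2y,
\]
\[
U=\tfrac12x^4-b_1x^3y+\tfrac12\beta x^2y^2+\tfrac13\gamma xy^3+\delta y^4 .
\]
The exponents other than $-1,4$ satisfy $(\kappa-1)(\kappa-2)=b_1^2-b_2-\beta$, so $\beta=b_1^2-b_2$.
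Substitute $x=z^{-1}+x_0+x_1z+\cdots$ and $y=y_0+y_1z+\cdots$. We get $2x_0=b_1y_0$ and
\begin{align*}
6x_1-2b_1y_1+6x_0^2-6b_1x_0y_0+\beta y_0^2&=0,\\
-3b_1x_1+b_1^2y_1-3b_1x_0^2+2\beta x_0y_0+\gamma y_0^2&=0 .
\end{align*}
Thus $c$ is log-free if and only if $\gamma=\frac32b_1b_2$.
This means that $2U=W^2-ty^4$ for some constant $t$, where $W=x^2-b_1xy-\frac12b_2y^2$. By (S), $t\ne0$.
Put $\varphi=x'+W$ and take $\sqrt t\,y$ as the new $y$. We arrive at the normal form
\begin{equation}\label{nf}
x'=\varphi-W,\quad \varphi'=W_x\varphi,\quad y''=2y^3-tW_y\varphi,\qquad W=\Bigl(x-\frac b2y\Bigr)^2-\frac D4y^2,
\end{equation}
with constants $b,D,t$. Its Hamiltonian is $\frac12\varphi^2-\varphi W-(y'^2-y^4)/(2t)$
in the coordinates $(q_1,q_2,p_1,p_2)=(x,y,\varphi,-y'/t)$.

\head{Step 3.}
On $\varphi=0$ there are the balance $(x,y)=(1,0)$, two balances with $y=1$, and two with $y=-1$.
Each of the last four has the exponent $1-W_x$. Its values are $\pm k_+$ for $y=1$ and $\pm k_-$ for $y=-1$, where
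\[
k_\pm^2=1\pm2b+D .
\]
Hence $k_\pm$ are positive integers different from $3$. Changing the sign of $y$ if necessary, we assume $k_+\ge k_-$.
A pair with the exponents $\pm k$ contributes $\sigma(k)=2/(9-k^2)$ to (\ref{eight}):
\[
\begin{array}{c|cccccc}
k&1&2&4&5&6&7\\ \hline
\sigma(k)&1/4&2/5&-2/7&-1/8&-2/27&-1/20
\end{array}
\]
The remaining three balances have $W_x=-2$ and $\varphi=2-\frac b2y-\frac D4y^2\neq0$.
Their components $y_1,y_2,y_3$ are the roots of
\begin{equation}\label{cubic}
2y(y^2-1)=t\Bigl(b-\frac D2y\Bigr)\varphi .
\end{equation}
This cubic has no term $y^2$, so $y_1+y_2+y_3=0$. From $\mathrm{tr}\,K^2=26-2m$ we find
\begin{equation}\label{mform}
m=6-6y^2-\Bigl(2+\frac t2(D-b^2)\Bigr)\varphi ,
\end{equation}
and (\ref{eight}) becomes
\begin{equation}\label{three}
\frac1{m_1}+\frac1{m_2}+\frac1{m_3}=\frac12-\sigma(k_+)-\sigma(k_-).
\end{equation}

\head{Step 4.}
Suppose $k_-=1$, that is, $D=2b$. If $b=0$, then $H_0$ is decomposable. Let $b\ne0$ and put
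$X=x-\frac b2y$, $Y=-y$, $\psi=y'-y^2-\frac12tb\varphi$.
Then $X'=-X^2-(\frac14tb^2-1)\varphi-\frac b2\psi$, and (S) requires $tb^2\ne4$. After scaling $\varphi$, the system becomes
\begin{equation}\label{Qsys}
X'=-X^2-\varphi-\alpha\psi,\quad Y'=-Y^2-\psi-\beta\varphi,\quad \varphi'=2X\varphi,\quad\psi'=2Y\psi,
\end{equation}
with $\alpha\beta\ne0$. This is $Q_{\alpha,\beta}$ in the coordinates $(q_1,q_2,p_1,p_2)=(X,Y,\beta\varphi,\alpha\psi)$.

The balances $(X,Y)=(1,0),(0,1),(1,1)$ on $\varphi=\psi=0$ have $m=2,2,-4$.
There is a pair with the exponents $\pm k$ and a pair with the exponents $\pm k'$, where $k^2=1+8\alpha$ and $k'^2=1+8\beta$.
By symmetry we assume $k\ge k'\ge2$. The last balance has $X=Y=-1$, and its value $m_*$ satisfies
\[
1/m_*=1/4-\sigma(k)-\sigma(k').
\]
If $k'\ge4$, then $m_*=2$, and this forces $k=k'=5$.
If $k'=2$, then $1/m_*=-\frac{11}{20},\frac{19}{140},-\frac1{40},-\frac{41}{540},-\frac1{10}$ for $k=2,4,5,6,7$,
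and $-\frac3{20}<1/m_*<-\frac1{10}$ for $k\ge8$.
Therefore $(k,k')=(5,5),(5,2),(7,2)$. These are Nos.\,10, 11 and 12.

\head{Step 5.}
Suppose $k_+=k_-=k\ge2$, so that $b=0$ and $D=k^2-1$. Then $y_1=0$, $m_1=2-tD$ and $m_2=m_3$.

For $k=2$, (\ref{three}) reads $1/m_1+2/m_2=-3/10$. Its solutions are $(m_1,m_2)=(-10,-10)$ and $(-4,-40)$.
The first gives $t=4$, which is No.\,8.
The second gives $t=2$, and the change $X=-x+y/2$, $Y=-x-y/2$ carries this system to No.\,10.
(Here and below, the new $\varphi,\psi$ are defined by the first two equations of (\ref{Qsys}).)

For $k\ge4$, the right hand side of (\ref{three}) exceeds $1/2$. Hence $m_2=2$ and $1/m_1=2|\sigma(k)|-1/2$.
This is possible only for $k=5$, $m_1=-4$. Then $t=1/4$, which is No.\,9.

\head{Step 6.}
Suppose $k_+>k_-\ge4$. By (\ref{three}), two of the $m_i$ equal $2$, and the third satisfies
$1/|m|=\frac12-|\sigma(k_+)|-|\sigma(k_-)|$.
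This number exceeds $\frac14$ if $k_-\ge5$. If $k_-=4$, it equals $\frac5{56}$ or lies strictly between $\frac1{10}$ and $\frac14$.
So this case does not occur.

It remains to treat $k_-=2$ and $k_+=k\ge4$. Here $b=(k^2-4)/4$ and $D=(k^2+2)/2$.
By (\ref{three}), exactly one of the $m_i$ is positive, say $m_1=2$, and $1/|m_2|+1/|m_3|=\frac25-|\sigma(k)|$.
For $k=4$ this gives $(m_2,m_3)=(-10,-70)$.
For $k\ge5$ the sum exceeds $\frac15$, so we may take $m_2=-4$. As in Step 4, we then have $(k,m_3)=(5,-40)$ or $(7,-10)$.

Eliminating $t$ from (\ref{cubic}) and (\ref{mform}) with $m=2$, and dividing by $y_1\neq0$, we obtain
\begin{equation}\label{quad}
(k^2+11)y_1^2-6(k^2-4)y_1+2(k^2+2)=0 .
\end{equation}
On the other hand, Lemma 2.3 for $g=y$ and $g=y^2$ yields
\[
\sum_{i=1}^3\frac{y_i}{m_i}=\frac25-\sigma(k),\qquad \sum_{i=1}^3\frac{y_i^2}{m_i}=-\frac25-\sigma(k).
\]
Together with $\sum y_i=0$, these give $41y_1^2-112y_1+44=0$ for $k=5$, and $30y_1^2-45y_1+14=0$ for $k=7$.
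Neither has a common root with (\ref{quad}).
For $k=4$, the roots of (\ref{quad}) are $2/3$ and $2$. The first gives $\varphi=0$ and is excluded.
The second gives $t=1/5$ and $W=x^2-3xy$. The change $X=y-x$, $Y=y-x/2$ carries this system to No.\,12.

\head{Step 7.}
Each of Nos.\,8 to 12 has three principal balances, and we check that they are log-free.
For Nos.\,8 and 9, one is the balance $(1,0)$ of (\ref{nf}), which is log-free by Step 2.
The others, $(-\frac12,\pm1)$ and $(-1,\pm\frac12)$ respectively, are isotropic.
For (\ref{Qsys}), the balance $(1,0)$ is log-free, because on $\varphi=0$ the function $X$ solves a Riccati equation and $Y(0)$ is arbitrary.
The same holds for $(0,1)$.
The third principal balance of Nos.\,10 and 12 is the balance $(1,0)$ of the normal forms in Steps 5 and 6.
For No.\,11 it is $(-1,-\frac12)$, which is isotropic for the metric $X^2/\alpha-2XY+Y^2/\beta$ of (\ref{Qsys}).

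Thus Nos.\,9, 10 and 11 have two, no and one isotropic principal balances, respectively.
A weight preserving automorphism acts linearly on $q$ and respects the term $B(q)Jq'\neq0$ of (\ref{mag}), hence the isotropic lines.
So these three vector fields are mutually non-isomorphic.

\subsection{The weight $(1,\cdots,1;3)$}

In this subsection $n$ is arbitrary.

\head{Lemma 3.1.} The principal balances span $\C^{2n}$.

\head{Proof.}
Let $\ell$ be a linear form vanishing at all of them.
A pole $z_0$ with the balance $c$ corresponds to an orbit on the unstable manifold of the hyperbolic fixed point $(c,0)$
in the variables $((z-z_0)\x,\,z-z_0)$, with the time $\log(z-z_0)$.
If $c$ is lower, such solutions depend on at most $2n-1$ parameters, $z_0$ included.
So almost every solution of (\ref{ham}) on a disc has only principal poles, and then $\ell(\x(z))$ is holomorphic.
By continuity, $\oint\ell(\x(z))dz=0$ for every solution and every small circle avoiding its poles.
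Rescaling and letting $\varepsilon\to0$, we get $\ell(c)=0$ for all balances.
By B\'ezout's theorem, the $2^{2n}$ isolated zeros of the quadratic field $\mathcal X$ do not lie in a hyperplane. Hence $\ell=0$. $\Box$

\medskip
Let $c_1,c_2,\cdots$ be the principal balances. Their exponents are $(-1,3,1,\cdots,1)$.
Thus $Df(c_i)=K(c_i)-1$ is a semisimple Hamiltonian matrix of rank two, with $Df(c_i)c_i=-2c_i$.
Its Hamiltonian is the directional derivative $\partial_{c_i}H_0$. Hence
\begin{equation}\label{darb}
\partial_{c_i}H_0=\dot\varphi_i=\lambda_i\varphi_i,\qquad \varphi_i=\omega(\,\cdot\,,c_i),
\end{equation}
where $\lambda_i$ is the linear form with $\lambda_i(c_i)=2$ that vanishes on the other eigenspaces.
Put $\omega_{ij}=\omega(c_i,c_j)$ and $C_{ij}=\lambda_i(c_j)$. The symmetry of the second derivatives of $H_0$ gives
\begin{equation}\label{sym}
C_{ij}\varphi_i-C_{ji}\varphi_j=\omega_{ij}(\lambda_i+\lambda_j).
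\end{equation}
Let $i\ne j$. Distinct balances are not proportional, so $\omega_{ij}=0$ implies $C_{ij}=C_{ji}=0$.
If $\omega_{ij}\ne0$, evaluating (\ref{darb}) at $c_j$ gives $C_{ij}=-1$, and likewise $C_{ji}=-1$. In this case we join $i$ and $j$ by an edge.

Suppose that $j\ne k$ are both joined to $i$.
Evaluate (\ref{sym}) at $c_k$, and add the same relation with $j$ and $k$ exchanged. The result is
\[
(\omega_{ij}+\omega_{ik})(C_{jk}-2)=0,
\]
so $\omega_{ij}=-\omega_{ik}$.
Therefore no vertex has three neighbors. Each component of the graph is a path or a cycle, and $\omega_{i,i+1}$ is constant along it.

The spans of the components are mutually $\omega$-orthogonal. By Lemma 3.1, they are symplectic and their sum is direct.
By (\ref{darb}), $H_0$ splits accordingly.
The sum of the $c_i$ over a cycle is $\omega$-orthogonal to every $c_j$, so it is zero, and we may delete one vertex without changing the span.
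The vertices of a path are linearly independent, because the Cartan matrix $(C_{ij})$ of a path is nonsingular.
Hence each summand has a basis forming a path, necessarily of even length $2k$.
In this basis, $\omega$ and $H_0$ are determined by (\ref{darb}) up to a common factor.
The chain $D_k$ has such a basis, namely
\begin{equation}\label{chainbal}
c_i=e_i-e_{i+1},\qquad \lambda_i=v_i-v_{i+1},\qquad\varphi_i=v_i+v_{i+1}.
\end{equation}
This proves the first assertion of Theorem 1.4. For $n=2$, $H_0$ is decomposable or equivalent to $D_2$.
The balances of $D_2$ are the cyclic shifts of $(1,-1,0,0,0)$, $(1,-1,1,-1,0)$ and $(2,-2,-1,0,1)$.
The exponents of a balance $(v_i)$ are the numbers $1+2v_i$, with one $1$ removed.

The first assertion of Theorem 1.1 is now proved.
Corollary 1.3 (ii) follows from Table 2 and Step 7, since every lower balance of a decomposable system has the exponents $(-1,-1,h,h)$.

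\section{Non-autonomous terms}

\subsection{Coordinates at a principal balance}

We use the free coefficients of the Laurent series as canonical coordinates, following \cite{ES,HY}.
Let $c$ be a log-free principal balance.
Let $\Phi$ be a linearizing parameterization of the unstable manifold, with $H_0$ as the last coordinate, and put
\[
\x=\Psi(t,y,E)=t^{-A}\Phi(t^{\kappa_1}y_1,\cdots,t^{\kappa_{2n-2}}y_{2n-2},t^hE).
\]
This map is locally biholomorphic when $t\ne0$ and the arguments of $\Phi$ are small.
In these coordinates $f=\partial/\partial t$ and $H_0=E$.
Hence $\omega=dt\wedge dE+\omega'$, where $\omega'$ is a closed form in $(y,E)$ of degree $s$.
Since $s<h$, it is a symplectic form in $y$ alone.
For $u$ and $\ell$ of degrees $2$ and $1$, we have
\begin{equation}\label{exp}
u=\frac{u(c)}{t^2}+\frac{r(y)}t+R_2,\qquad \ell=\frac{\ell(c)}t+R_1,
\end{equation}
where $R_1,R_2$ are holomorphic at $t=0$, and $r$ is linear in the $y_j$ with $\kappa_j=1$.
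We call $u$ \textit{residue-free} if $r=0$ at every principal balance.
Every $\dot\ell$ is residue-free, and shifts change the function $u$ in (\ref{class}) by arbitrary terms $\dot\ell$.

\head{Lemma 4.1.}
If (\ref{class}) has the Painlev\'e property, then $u$ is residue-free.

\head{Proof.}
The rescaling (\ref{resc}) at $z_0\ne0$ gives the Hamiltonian
\begin{equation}\label{Heps}
H_\varepsilon=H_0+\varepsilon^{h-2}(z_0+\varepsilon\zeta)u+\varepsilon^{h-1}\bigl((z_0+\varepsilon\zeta)^2\ell_1+\ell\bigr).
\end{equation}
When a solution near $\zeta^{-A}c$ is continued along $|\zeta|=1$, its coordinate $y$ changes by
$2\pi i\,\varepsilon^{h-2}z_0X_r+O(\varepsilon^{h-1})$, where $X_r$ is the Hamiltonian field of $r$ for $\omega'$.
This change must vanish, so $r=0$. $\Box$

\head{Lemma 4.2.}
Modulo the terms $\dot\ell$, the residue-free polynomials are spanned by
\\ (i) $u_0$, for the entries of Table 1;
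\\ (ii) $q_1,q_2$ for the decomposable case with $J={\rm I}$, and $q_1^2,q_2^2$ for $J={\rm II}$;
\\ (iii) the forms $\sum v_i^2$ of the summands, for a direct sum of dressing chains.

\head{Proof.}
For Nos.\,1 to 4 and for $J={\rm I}$, no principal balance has the exponent $1$, so there is no condition.
For $J={\rm II}$, only $q_1q_2$ has a residue.
For Nos.\,5 and 6, the series in Section 3.2 shows that $q_2$ has a residue and $q_1$ does not.
For No.\,7, if $q=\pm z^{-1}+q_0+\cdots$, then $q^2$ and $p_2=q''/q$ have the opposite residues $\pm2q_0$ and $\mp2q_0$.

For Nos.\,8 and 9, we may take $u$ to be a quadratic form in $q$.
By (\ref{iso}), it has no residue at an isotropic principal balance if and only if it vanishes there. So it must be a multiple of the metric $u_0$.
At the balance $(1,0)$ we have $x_0=0$ in Step 2, so $u_0$ has no residue there either.

For (\ref{Qsys}), we may take $u$ to be a combination of $XY,p_1,p_2$. At $(1,0)$ and $(0,1)$, only $XY$ has a residue.
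The third principal balance is $(X,Y,\varphi,\psi)=(-1,-1,-\frac12,-\frac12)$ for No.\,10, and $(-1,-\frac12,-2,0)$ for Nos.\,11 and 12.
Write $X=-z^{-1}+X_0+\cdots$, where $X_0$ is the free coefficient.
By (\ref{Qsys}), the residues of $(p_1,p_2)$ are $(-3X_0,3X_0)$ and $(-\frac32X_0,6X_0)$, respectively. This gives $u_0$.

In case (iii), which includes No.\,13, regard $u$ as a symmetric bilinear form.
It is residue-free if and only if $u(c_i,\cdot)$ is a combination of $\lambda_i$ and $\varphi_i$ for every $i$.
By (\ref{chainbal}), this holds for $\sum v_i^2$.
After subtracting such forms and a term $\dot\ell$, we have $u(c_i,c_i)=0$ for all $i$, and so $u(c_i,\cdot)=k_i\varphi_i$.
Symmetry gives $k_{i+1}=-k_i$. The cycles are odd, so $u=0$. $\Box$

\subsection{Poles of the perturbed system}

Fix a linear combination $u$ of the polynomials listed in Lemma 4.2, and a function $\ell$ of degree one. Consider the family
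\begin{equation}\label{fam}
H_\nu=H_0+(\nu_0+\nu_1z)u+\nu_2\ell,\qquad \nu\in\C^3 .
\end{equation}
It is closed under (\ref{resc}), and the rescaled parameter tends to $0$ with $\varepsilon$.

\head{Definition 4.3.}
A balance $c$ is \textit{persistent} if there is an integer $N$ such that, for all $(\xi,\nu)$ near $(c,0)$,
the solution of $H_\nu$ with $\x(1)=\xi$ is meromorphic on $|z|\le1$ and has at most $N$ poles there.

\head{Lemma 4.4.} Every principal balance is persistent.

\head{Proof.}
In the coordinates of Section 4.1, put
\[
\hat E=E+\frac{(\nu_0+\nu_1z)u(c)}{t^2}+\frac{\nu_1u(c)+\nu_2\ell(c)}t,\qquad R=(\nu_0+\nu_1z)R_2+\nu_2R_1 .
\]
Since $r=0$, (\ref{exp}) gives
\[
\omega+dH_\nu\wedge dz=dt\wedge d\hat E+\omega'+d(\hat E+R)\wedge dz .
\]
So the system in $(t,y,\hat E)$ has the Hamiltonian $\hat E+R$.
The function $R$ depends on $E$ through $t^hE=t^h\hat E+O(t^{h-2})$.
Hence it remains holomorphic at $t=0$, except possibly for the term $tE$ of $R_2$ when $h=3$.
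The coefficient of this term is the value of $du(c)$ on the eigenvector for the exponent $3$.
It vanishes, because $du(c_i)$ is a multiple of $\lambda_i$.

On $|t|\le3$, $|z|\le2$, with $(y,\hat E)$ small, the system is therefore a holomorphic $O(\nu)$ perturbation of $t'=1$, $y'=\hat E'=0$.
A solution starting near $(1,0,0)$ at $z=1$ is holomorphic on $|z|\le1$ in these coordinates, and $t(z)$ has exactly one zero. $\Box$

\medskip
We can now finish the proofs of necessity. By Lemmas 4.1 and 4.2, a shift brings $u$ in (\ref{class}) to the form fixed above.
It remains to show $\ell_1=0$ when $h=3$.
Along a single-valued solution of (\ref{Heps}), the integral of $\partial H_\varepsilon/\partial\zeta$ over $|\zeta|=1$ vanishes. That is,
\[
\oint\bigl(u+2\varepsilon(z_0+\varepsilon\zeta)\ell_1\bigr)d\zeta=0 .
\]
Take the solution whose value at $\zeta=1$ is a principal balance $c$.
Deleting $\ell_1$ from (\ref{Heps}) changes it by $O(\varepsilon^2)$.
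The changed solution is single-valued by Lemma 4.4, so it satisfies $\oint u\,d\zeta=0$.
The terms of order $\varepsilon$ now give $\ell_1(c)=0$, and Lemma 3.1 shows $\ell_1=0$.
This proves the necessity in Theorem 1.2.

For $D_k+\mu z\sum v_i^2+\ell$, the variables $w_i=v_i+\mu z$ satisfy $(w_i+w_{i+1})'=w_i^2-w_{i+1}^2+\alpha_i$ with constants $\alpha_i$.
This is the Noumi-Yamada system of type $A_{2k}^{(1)}$ for the functions $w_i+w_{i+1}$ \cite{NY,VS}. Theorem 1.4 is proved.

\section{Proof of the Painlev\'e property}

The decomposable cases are classical. In this section $H_0$ is an entry of Table 1.

\subsection{First integrals}

Each truncated system has a quasihomogeneous first integral $G$, as is checked by differentiation.
In the list, primes denote derivatives along $f$, and the variables are those of Section 3.
We put $w=q''-6q^2$, $g=q'^2-4q^3$, $w_\pm=q^2\pm q'$ and $w_0=q'-\frac12q^2$.
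{\allowdisplaybreaks
\begin{align*}
G_1&=ww''-\tfrac12w'^2-4qw^2,\\
G_2&=qw'^2-q'ww'+\tfrac13w^3-3q^2w^2+6qwg-\tfrac94g^2,\\
G_3&=(w_+''-3w_+^2)(w_-''-3w_-^2),\\
G_4&=(w_+''-\tfrac12w_+^2)(w_0''+4w_0^2)^2,\\
G_5&=y'(yx'-xy')-x^2y^2+\tfrac34y^4,\\
G_6&=x'y'^3-\tfrac32y'^4-y^3x'^2+3y^2(x-y)x'y'-3y(2x^2-2xy-y^2)y'^2\\
&\qquad+2x^3y^3+\tfrac32x^2y^4-3xy^5-\tfrac52y^6,\\
G_7&=v'^2-\tfrac13v^3-8qq'v'+3q'^2v-q^2v^2+10q^2q'^2+5q^4v-\tfrac{10}3q^6,\\
G_8&=\varphi\,(xy'-y\varphi-x^2y-\tfrac14y^3),\\
G_9&=\varphi\,(xy'-y\varphi-2y^3)^2,\\
G_{10}&=\varphi\psi\,(XY+\varphi+\psi)^2,\\
G_{11}&=\psi^2\bigl(Y^4+(\psi+\tfrac34\varphi)Y^2-\tfrac12\varphi XY+\tfrac18\varphi X^2+(\tfrac12\psi+\tfrac18\varphi)^2\bigr),\\
G_{12}&=\varphi\psi^2(XY-Y^2+\psi+\tfrac18\varphi)^2,\\
G_{13}&=\textstyle\prod_i(v_i+v_{i+1}).
\end{align*}}
By (S), $H_0$ is irreducible, and none of the $G_j$ is a constant multiple of a power of $H_0$. This proves Corollary 1.3 (i).
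Dividing by a power of $H_0$ if necessary, we assume that $H_0$ does not divide $G$. Put $d=\deg(G)>0$.

We also need a residue-free polynomial $\tilde u$ which is positive at every principal balance.
For Nos.\,1 to 7 and 13, take $\tilde u=u_0$.
Since $\dot\ell(c)=-\ell(c)$, we can take $u_0+\delta\dot q_1$ for Nos.\,8 and 9,
and $-u_0-\delta(\dot q_1+\dot q_2)$ for Nos.\,10 to 12, with a small $\delta>0$.

\subsection{The zero level surface}

Let $V=\{H_0=G=0\}$. It contains every balance, because $H_0$ and $G$ are constant along $z^{-A}c$.
We study $V$ through the affine structures which the time $z$ induces on invariant curves, as in \cite{GR}.

\head{Proposition 5.1.}
(i) Every solution of (\ref{trunc}) in $V$ is rational, and the numbers of poles of these solutions are bounded.
\\ (ii) Let $c$ be a lower balance with the exponents $(-w,s+w)$. There is a rational solution with $z^A\x(z)\to c$ as $z\to\infty$,
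each pole of which belongs to a principal balance or to a lower balance with a smaller $w$.

\head{Proof.}
\textbf{Step 1.}
Let $\Gamma=(V\setminus\{0\})/\C^*$. This compact curve is connected, since $V$ is a complete intersection of dimension two \cite{Har}.
The fields $f$ and $A\x$ are tangent to $V$, and they are independent away from the $\C^*$-orbits of the balances.
So the components of $\Gamma$ meet only at balances, and each component passes through a balance.

Let $C$ be the normalization of a component, and let $n_C$ be the order of vanishing of $G|_{H_0=0}$ along its cone.
The solutions in this cone define a multivalued coordinate $z$ on $C$, unique up to affine maps.
If $\zeta$ is a nonconstant rational function on $C$, then $\ddot\zeta/\dot\zeta^2$ and $x_i/\dot\zeta^{a_i}$ have degree zero,
so they are rational functions on $C$.
We claim that each point $P\in C$ has a nonzero integer $r(P)$ such that
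\begin{equation}\label{dz}
dz=(\text{unit})\cdot\zeta^{1/r(P)-1}d\zeta
\end{equation}
for a local parameter $\zeta$ at $P$.
If $P$ does not lie over a balance, a holomorphic solution projects onto a neighborhood of $P$, and $r(P)>0$ is the local degree of this projection.

Let $P$ lie over a balance $c$. Take a surface in $\{H_0=0\}$ through $c$ which is transverse to $A\x$.
There is a function $\theta$ with $\theta(c)=1$ such that $f+\theta A\x$ is tangent to this surface. Its eigenvalues at $c$ are $\kappa$ and $s-\kappa$.
An orbit $\xi(\tau)$ of this field gives the solution $\x=\epsilon^{-A}\xi$, where $d\epsilon/d\tau=\theta\epsilon$ and $dz/d\tau=\epsilon$.
Thus (\ref{dz}) holds, where $r(P)$ is the eigenvalue of the field on the normalized branch $P$.
If $r(P)>0$, then $P$ corresponds to a pole with the balance $c$.

If $c$ is principal, we use the surface $\Phi(y_1,y_2,0)$, on which $G$ is a quasihomogeneous polynomial of degree $d$.
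Its irreducible factors have the degrees $s-\kappa$, $\kappa$ or $\kappa(s-\kappa)$, and the corresponding branches have $r=\kappa$, $s-\kappa$ or $1$.
If $c$ is lower, it is a saddle. The only invariant curves through it are the two smooth separatrices, with $r=-w$ and $r=s+w$.
Let $n_-,n_+\ge0$ be the orders of $G$ along them.
Since $(f+\theta A\x)G=d\,\theta G$, we have $d=(s+w)n_--wn_+$. In particular $n_->0$. In both cases,
\begin{equation}\label{loc}
\sum_{C}\ \sum_{P\in C\text{ over }c}\frac{n_C}{r(P)}=\frac d{m(c)} .
\end{equation}

\noindent\textbf{Step 2.}
Fuchs' relation for (\ref{dz}) is $\sum_P(1-1/r(P))=2-2\,\mathrm{genus}(C)$.
Suppose that $C$ has a point with $r=-w<0$, lying over the balance $c$.
Then the relation forces $C$ to be rational, with one other point having $r=w$ and all the remaining points having $r=1$.
Hence $z^w$ is a global coordinate of $C$ for a suitable choice of $z$, and the solution $\x(z)$ is rational.
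It satisfies $z^A\x(z)\to c$ as $z\to\infty$.
A pole at $z\ne0$ has $r=1$, so it is principal. If $z=0$ is a lower pole with the exponents $(-w',s+w')$, then $s+w'=w$.
Since $n_->0$, every lower balance arises as $c$ in this way. This proves (ii).

\noindent\textbf{Step 3.}
For any $C$, put $I(C)=\sum\tilde u(c_P)/r(P)$, summed over the points $P$ lying over balances $c_P$.
Let $C$ be as in Step 2. The function $\tilde u(\x(z))$ has no residues at $z\ne0$, so the residue theorem for $z\,\tilde u(\x(z))dz$ gives
\[
\tilde u(c)=\sum_{\text{poles}}\tilde u(\text{balance of the pole}).
\]
Each point $P$ with $r(P)>0$ accounts for $w/r(P)$ poles. Hence $I(C)=0$.
By induction on $w$, the same identity shows that $\tilde u$ is positive at every lower balance.
Consequently $I(C)>0$ for any component without a point where $r<0$. However, (\ref{loc}) and Lemma 2.3 give
\[
\sum_Cn_CI(C)=d\sum_c\frac{\tilde u(c)}{m(c)}=0 .
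\]
So every component is as in Step 2.
Up to translation and scaling, $V$ therefore contains only the finitely many rational solutions found there, the solutions $z^{-A}c$, and $0$.
This proves (i). $\Box$

\subsection{Lower balances}

We use the following consequence of Definition 4.3.

\head{(P)}
Let $\x_0$ be a rational solution of (\ref{trunc}) with $k$ poles, all belonging to persistent balances with the bound $N$. Fix a disc.
Then, for small $\nu$, any solution of $H_\nu$ that is sufficiently close to $\x_0$ near a regular point is meromorphic on that disc,
with at most $kN$ poles.

\medskip\noindent
Indeed, Definition 4.3 applies, after rescaling, on a small disc around each pole of $\x_0$.
Outside these discs, solutions depend continuously on the data.

\head{Lemma 5.2.} Every balance is persistent.

\head{Proof.}
By Lemma 4.4, it suffices to treat a lower balance $c$. We use induction on $w$ and the argument of E.\,E.\,Levi's extension theorem.
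Let $\Omega$ be a ball around $(c,0)$, so small that the solution $\x(z;\xi,\nu)$ with $\x(1)=\xi$
can be continued once around $|z|=1$ for all $(\xi,\nu)\in\Omega$.
Scale the solution $\x_0$ of Proposition 5.1 (ii) so that its poles lie in $|z|<1/2$ and $(\x_0(1),0)\in\Omega$.
By the induction hypothesis and (P), there is a nonempty open set $\Omega'\subset\Omega$ on which
the solutions are meromorphic on $|z|\le1$ with at most $N'$ poles.

By the identity theorem, the solutions are single-valued near $|z|=1$ for all $(\xi,\nu)\in\Omega$.
Write $x_i=\sum_{j\in\Z}\gamma_j(\xi,\nu)z^j$ there.
By Kronecker's criterion, $x_i$ extends meromorphically to the disc with at most $L$ poles, counted with multiplicity,
if and only if the Hankel matrix $(\gamma_{-j-k-1})_{j,k\ge0}$ has rank at most $L$.
By Lemma 2.1, this holds on $\Omega'$ with $L=a_iN'$.
The minors are holomorphic on $\Omega$, so it holds on all of $\Omega$. $\Box$

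\subsection{End of the proof}

We show that every solution of $H_\nu$ is meromorphic on $\C$, for any $\nu$.
As in the direct proofs for the classical equations \cite{HL,Ste}, the point is that the integrals of the truncated system vary slowly.

By Proposition 5.1 and Lemma 5.2, (P) applies to all solutions in $V$, with a common bound $M\ge1$ for the number $kN$.
Suppose that a solution $\x(z)$ is not meromorphic on $\C$.
Then it is meromorphic on an open disc $\Delta$ and has no meromorphic extension to some point $z_*\in\partial\Delta$.
For $z\in\Delta$, let $R(z)$ be the radius of the largest open disc centered at $z$ which lies in $\Delta$ and contains at most $M$ poles.
This function is positive and $1$-Lipschitz.

Starting from the center of $\Delta$, define points $z_j$ on the radius towards $z_*$ by $|z_{j+1}-z_j|=R_j/10$, where $R_j=R(z_j)$. Then
\[
z_j\to z_*,\qquad \sum R_j<\infty,\qquad 0.9\le R_{j+1}/R_j\le1.1 .
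\]
Choose a circle $S_j$ centered at $z_j$, with a radius between $0.25R_j$ and $0.26R_j$, whose distance from the poles is at least $\delta R_j$.
Here $\delta>0$ depends only on $M$. By Lemma 2.1,
\begin{equation}\label{bound}
\rho(\x(z))\le C/R_j\qquad(z\in S_j),
\end{equation}
where $C$ denotes constants independent of $j$.
Consecutive circles meet. Take $\zeta_j\in S_{j-1}\cap S_j$ and put
\[
F_j=\max\bigl\{|H_0(\x(\zeta_j))|^{1/h},\ |G(\x(\zeta_j))|^{1/d}\bigr\}.
\]

We claim that $1/R_j\le CF_j$ for large $j$.
Otherwise $R_jF_j\to0$ along a subsequence. Rescale the solution at $z_j$ with $\varepsilon=R_j$.
By (\ref{bound}), we may assume that the points $(\zeta_j-z_j)/R_j$ and the values $R_j^A\x(\zeta_j)$ converge.
The limit value lies in $V$, and the rescaled parameters $\nu$ tend to $0$.
By (P), $\x(z)$ extends meromorphically to $|z-z_j|<2R_j$ with at most $M$ poles when $j$ is large.
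This disc cannot contain $z_*$, so it lies in $\Delta$. That contradicts the definition of $R_j$, and the claim follows.

The derivatives of $H_0$ and $G$ along $H_\nu$ are polynomials in $\x$ of degrees at most $h$ and $d$, with coefficients bounded on $\Delta$.
Integrate them along $S_j$ from $\zeta_j$ to $\zeta_{j+1}$.
By (\ref{bound}) and the claim, $H_0$ changes by at most $CR_jF_j^h$, and $G$ by at most $CR_jF_j^d$. Hence
\[
F_{j+1}\le(1+CR_j)F_j .
\]
Since $\sum R_j<\infty$, the sequence $F_j$ is bounded. This contradicts $CF_j\ge1/R_j\to\infty$.

Thus every $H_\nu$ has the Painlev\'e property.
The case $\nu=0$ completes the proof of Theorem 1.1, and the case $\nu=(0,\mu,1)$, $u=u_0$ completes the proof of Theorem 1.2. $\Box$

\end{document}
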